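\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,hmargin=1.125in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\S}{\mathcal S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
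\DeclareMathOperator{\MCP}{MCP}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}

\title[Measure contraction on leaves by moving centres]
{Measure contraction on isometric leaves\\ by moving centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ciosmak's theorem that the measure contraction
property $\MCP(\kappa,N)$ descends from a weighted convex subset of
$\R^n$ to almost every isometric leaf of a $1$-Lipschitz map.
Each point is contracted towards the projection of a fixed point onto
its own leaf. This map is a limit of injective maps made of finitely many
homotheties, so it obeys the ambient contraction inequality, which can
then be disintegrated. No charts, transverse slices or conditional
densities enter the argument. Full support and equivalence with Hausdorff
measure follow from the contraction inequality. The same method
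covers the fibres of maximal monotone relations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite[Chapter~6]{Kl}, Klartag proposed a localisation method with
several constraints, in which needles are replaced by the leaves of a
vector-valued $1$-Lipschitz map. Ciosmak \cite{C26} recently showed that
curvature-dimension bounds can be lost on such leaves, while the measure
contraction property always survives. His proof of the positive result
first constructs the conditional densities, in a countable atlas of
measurable charts, and then estimates them. We show that the theorem
can be obtained directly, by applying the ambient hypothesis to finitely
many centres at a time.

Let $u:\R^n\to\R^m$ be $1$-Lipschitz. A \emph{leaf} of $u$ is a set on
which $u$ is isometric and which is maximal with this property. Lebesgue
almost every $x$ lies in exactly one leaf $\S(x)$, and this leaf is closed
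and convex. Write $\lambda$ for Lebesgue measure. A finite measure
$\mu\ll\lambda$ splits as
\[
 \mu=\int\mu_\S\dd\nu(\S),
\]
where $\nu$ is the image of $\mu$ under $x\mapsto\S(x)$ and $\mu_\S$ is a
probability measure on $\S$. ``Almost every leaf'' refers to $\nu$.

\subsection{Measure contraction property and moving centres}

The condition $\MCP(\kappa,N)$ limits the loss of mass under the
homotheties
\[
 H_{o,t}(x)=(1-t)o+tx,\qquad 0<t\le1,
\]
centred in the support of the measure. For $\kappa=0$ it says that
$H_{o,t}(E)$ has at least $t^N$ times the mass of $E$. The general
definition is recalled in Section~\ref{sec:mcp}. The following is the main
theorem of \cite{C26}.

\begin{maintheorem}[Measure contraction on leaves]\label{thm:A}
Let $\kappa\in\R$ and $1<N<\infty$, with $N\ge n$. Let $X\subset\R^n$ be a
closed convex set with nonempty interior, and let $\mu=h\lambda|_X$ be a
finite measure satisfying $\MCP(\kappa,N)$, where $0<h<\infty$ almost
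everywhere. If $u:\R^n\to\R^m$ is $1$-Lipschitz, then for almost every
leaf $\S$
\[
 \supp\mu_\S=\S\cap X,\qquad \mu_\S\sim\Hh^{\dim\S}|_{\S\cap X},
\]
and $(\S\cap X,\norm{\cdot},\mu_\S)$ satisfies $\MCP(\kappa,N)$.
In general the conclusion fails if $N$ is replaced in it by a smaller number.
\end{maintheorem}

To contract all leaves at once, we need a centre in each of them. We fix
$z\in\R^n$ and take the point $\tau_z(x)$ of $\S(x)$ nearest to $z$. The
reason for this choice is that $\tau_z(x)$ can be found without knowing the
leaf. It is the limit, as $j\to\infty$, of the minimisers $\tau_j(x)$ of
\[
 y\longmapsto\norm{x-y}^2-\norm{u(x)-u(y)}^2+\tfrac1j\norm{y-z}^2
\]
over suitable finite grids. The Cauchy--Schwarz inequality shows that
$x\mapsto(1-t)\tau_j(x)+tx$ is injective. Hence the ambient inequalities
for the finitely many centres can be added, and by Fatou's lemma the
resulting inequality persists for $\tau_z$. This is
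Theorem~\ref{thm:centres}. The limit map preserves leaves and acts on each
as a homothety, so its inequality disintegrates. Letting $z$ run through
$\Q^n$ produces a dense set of centres in every leaf, whatever the
dimension of that leaf.

\subsection{Monotone fibres}

A relation $A:\R^n\rightrightarrows\R^n$ is monotone if
$\ip{p-p'}{x-x'}\ge0$ whenever $p\in A(x)$ and $p'\in A(x')$. It is maximal
monotone if it has no proper monotone extension. Its fibres are the sets
$F_p=A^{-1}(p)$, and $\dom A=\{x\mid A(x)\neq\emptyset\}$. We also obtain
the second inheritance theorem of \cite{C26}.

\begin{maintheorem}[Measure contraction on fibres]\label{thm:B}
Let $X,\mu,\kappa,N$ be as in Theorem~\ref{thm:A}, and let $A$ be a maximal
monotone relation whose domain has full $\mu$-measure. All Borel selections
of $A$ induce the same disintegration $(\mu_p)$ of $\mu$. For almost every
$p$,
\[
 \supp\mu_p=F_p\cap X,\qquad\mu_p\sim\Hh^{\dim F_p}|_{F_p\cap X},
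\]
and $(F_p\cap X,\norm{\cdot},\mu_p)$ satisfies $\MCP(\kappa,N)$. This
applies to the subdifferential of any proper lower semicontinuous convex
function that is finite in the interior of $X$.
\end{maintheorem}

As in \cite{C26}, we approximate the fibres by leaves of resolvents. Here
only the centres have to converge, and we need no convergence of
conditional measures.

\subsection{Relation to previous work}

Both theorems are due to Ciosmak \cite{C26}; our contribution is the proof.
Earlier, he had treated the leaves of dimension $m$ \cite{C21}. For
scalar maps, inheritance of the measure contraction property is due to
Bianchini--Cavalletti \cite{BC} and Cavalletti--Mondino \cite{CM20}.
The results of \cite{C26} on the curvature-dimension condition are
independent of the question studied here, and we do not revisit them.

Approximation by finitely many targets with disjoint contracted cells is a
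known device. It was applied to transverse slices by Bianchini--Gloyer
\cite{BG}, Caravenna \cite{Ca} and Caravenna--Daneri \cite{CD}. It was
combined with an ambient contraction inequality by Figalli--Juillet
\cite{FJ}, in \cite{BC}, and by Cavalletti--Huesmann
\cite[Section~4]{CH}, whose argument is the closest to our
Lemma~\ref{lem:admissible}. The cost
$\norm{x-y}^2-\norm{u(x)-u(y)}^2$ and the computation in
Lemma~\ref{lem:injective} come from the slice comparison
\cite[Lemma~3.2]{C26}. Selecting among minimisers by a small second cost is
also familiar in optimal transport; see \cite{AKP}.

That slice comparison needs targets lying on distinct leaves, and it needs
each source point to single out one target. In \cite{C26} the charts provide
this. We dispense with the first requirement by breaking ties in a fixed
order, and with the second by adding the penalty $\norm{y-z}^2/j$. We can
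then work with $\mu$ itself on the whole space. This removes the charts, the
separate treatment of leaf boundaries, and the construction and gluing of
densities, which make up \cite[Section~3]{C26}. The density estimate proved
there becomes a consequence of our argument (Corollary~\ref{cor:density}).

Three auxiliary statements are known and are reproved in full.
Lemma~\ref{lem:leaf} is contained in \cite{C21}. Lemma~\ref{lem:class} uses
the averaging argument of \cite[Lemma~5.6]{C26}; compare \cite{CM16}. The
example in Proposition~\ref{prop:sharp} is that of
\cite[Proposition~4.3]{C26}. No result of \cite{C21,C26} is assumed.

Section~\ref{sec:geometry} contains the preliminaries. The inequality for
moving centres is proved in Section~\ref{sec:centres} and disintegrated in
Section~\ref{sec:leaves}, which completes the proof of
Theorem~\ref{thm:A}. Section~\ref{sec:monotone} proves Theorem~\ref{thm:B}.

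\section{Leaf geometry and measure contraction property}\label{sec:geometry}

Balls $B(x,r)$ are open, and $B(x,\infty)=\R^n$. For a nonempty closed convex
set $C$, we write $\ri C$ for its relative interior and $P_C$ for the
nearest-point projection onto it, which is $1$-Lipschitz. Throughout, $X$ and
$\mu$ are as in Theorem~\ref{thm:A}, and $\Omega$ is the interior of $X$.
Since $\lambda(\partial X)=0$, the set $\Omega$ has full $\mu$-measure.

We use the disintegration theorem in the following form
\cite[Section~10.4]{Bo}. If $q$ is a Borel map from $\R^n$ to a Polish space
and $\nu=q_\#\mu$, then there is a $\nu$-essentially unique measurable family
of probability measures $\mu_p$ such that $\mu=\int\mu_p\dd\nu(p)$ and
$\mu_p(q^{-1}(p))=1$ for $\nu$-almost every $p$.

\subsection{The leaf partition}

For a $1$-Lipschitz map $u:\R^n\to\R^m$, put
\[
 c(x,y)=\norm{x-y}^2-\norm{u(x)-u(y)}^2\ge0,\qquad
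 Z(x)=\{y\in\R^n\mid c(x,y)=0\}.
\]
Let $D_u$ be the set of points where $u$ is differentiable. It is Borel, and
its complement is Lebesgue-null by Rademacher's theorem.

\begin{lemma}[The leaf through a point]\label{lem:leaf}
If $x\in D_u$, then $Z(x)$ is closed and convex, and it is the only leaf
containing $x$.
\end{lemma}

\begin{proof}
First, $u$ is affine on $[y,y']$ whenever $c(y,y')=0$. Indeed, for
$0\le s\le1$, the point $u((1-s)y+sy')$ lies within $s\norm{y-y'}$ of $u(y)$
and within $(1-s)\norm{y-y'}$ of $u(y')$. The only such point is
$(1-s)u(y)+su(y')$.

Let $L=Du(x)$. The set $V=\{v\mid\norm{Lv}=\norm v\}$ is a linear subspace,
being the kernel of the positive semidefinite matrix $\Id-L^*L$. We have
\[
 Z(x)=\{y\in x+V\mid u(y)=u(x)+L(y-x)\}.
\]
The inclusion $\supset$ is clear, and $\subset$ follows by differentiating
along $[x,y]$. This formula shows that $u$ is isometric on the closed set
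$Z(x)$. Thus $u$ is affine on each segment with endpoints in $Z(x)$, and by
the same formula that segment lies in $Z(x)$. Finally, $Z(x)$ contains every
set through $x$ on which $u$ is isometric.
\end{proof}

Put $\S(x)=Z(x)$ for $x\in D_u$, and $\S(x)=\{x\}$ otherwise. As in
\cite{C21}, the nonempty closed convex sets carry the Wijsman topology. It is
Polish \cite{Be}, and it is generated by the functions $C\mapsto\dist(z,C)$,
$z\in\Q^n$. Since $\{c=0\}$ is closed, each function $x\mapsto\dist(z,Z(x))$
is lower semicontinuous. Hence $x\mapsto\S(x)$ is Borel, and the
disintegration theorem applies to it.

\subsection{Measure contraction property}\label{sec:mcp}

Let $s$ solve $s''+\frac{\kappa}{N-1}s=0$ with $s(0)=0$ and $s'(0)=1$. Let
$R\in(0,\infty]$ be its first positive zero, with $R=\infty$ if there is none.
For $0<t\le1$ and $r=\norm{x-o}$, put
\[
 b_t(o,x)=
 \begin{cases}
  t^N,&r=0,\\
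  t\,\bigl(s(tr)/s(r)\bigr)^{N-1},&0<r<R,\\
  0,&r\ge R.
 \end{cases}
\]
We shall use only two properties of this coefficient: it is lower
semicontinuous in $(t,o,x)$, and it is positive when $\norm{x-o}<R$.

A finite measure $\eta$ with closed convex support $Y\subset\R^n$ satisfies
$\MCP(\kappa,N)$, in the sense of Ohta \cite[Definition~2.1 and
Lemma~2.3]{Oh}, if
\begin{equation}\label{eq:mcp}
 \eta(H_{o,t}(E))\ge\int_Eb_t(o,x)\dd\eta(x)
 \quad\text{for all Borel }E\subset\R^n
\end{equation}
holds for every $o\in Y$ and $0<t\le1$. As $H_{o,t}$ is a homeomorphism,
\eqref{eq:mcp} says that $(H_{o,t})_\#(b_t(o,\cdot)\eta)\le\eta$. By
regularity of finite Borel measures, this is equivalent to
\begin{equation}\label{eq:test}
 \int\phi(H_{o,t}(x))\,b_t(o,x)\dd\eta(x)\le\int\phi\dd\eta
 \quad\text{for all bounded continuous }\phi\ge0.
\end{equation}
The integrand on the left is lower semicontinuous in $(o,t)$. By Fatou's
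lemma, the pairs $(o,t)$ for which \eqref{eq:mcp} holds therefore form a
closed subset of $\R^n\times(0,1]$.

\begin{lemma}[Support and measure class]\label{lem:class}
Let $\eta$ be a probability measure concentrated on a closed convex set $Y$
of dimension $k$. If \eqref{eq:mcp} holds for all $o\in Y$ and $0<t\le1$,
then $\supp\eta=Y$ and $\eta\sim\Hh^k|_Y$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$, and we work in the affine hull of $Y$. By
\eqref{eq:mcp}, for $o\in Y$,
\begin{equation}\label{eq:null}
 \eta(H_{o,t}(E))=0\quad\text{implies}\quad\eta(E\cap B(o,R))=0.
\end{equation}
If $o\in Y\setminus\supp\eta$, then $H_{o,t}$ sends any given bounded set into
an $\eta$-null ball when $t$ is small. So $\eta(B(o,R))=0$. Thus
$Y\setminus\supp\eta$ is at distance at least $R$ from $\supp\eta$. Since $Y$
is connected, $\supp\eta=Y$.

Let $E\subset Y$ be Borel with $\Hh^k(E)=0$. Fubini's theorem gives
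\[
 \int_Y\eta\bigl(\tfrac12(o+E)\bigr)\dd\Hh^k(o)
 =\int\Hh^k\bigl(Y\cap(2x-E)\bigr)\dd\eta(x)=0.
\]
By \eqref{eq:null}, $\eta(E\cap B(o,R))=0$ for a dense set of $o\in Y$.
Countably many of these balls cover $Y$, so $\eta(E)=0$.

Conversely, let $\eta(E)=0$. Applying \eqref{eq:null} to $2E-o$ with
$t=\frac12$, we see that
\[
 \{(o,x)\in Y\times Y\mid\norm{x-o}<R,\ \tfrac12(o+x)\in E\}
\]
is null for $\Hh^k|_Y\otimes\eta$. Hence for $\eta$-almost every $x$, and so
for a dense set of $x\in Y$, we have $\Hh^k(E\cap U_x)=0$, where
\[
 U_x=\tfrac12\bigl(x+(\ri Y\cap B(x,R))\bigr).
\]
The sets $U_x$ are relatively open, and a point $y\in\ri Y$ belongs to $U_x$
whenever $x$ is close to $y$. So countably many of them cover $\ri Y$. As
$\Hh^k(Y\setminus\ri Y)=0$, we get $\Hh^k(E)=0$.
\end{proof}

\section{Contraction towards moving centres}\label{sec:centres}

We now let the centre depend on the point. For a Borel map $\tau$ with values
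in $\R^n$, defined $\mu$-almost everywhere, put
\[
 H_{\tau,t}(x)=(1-t)\tau(x)+tx,\qquad
 w_{\tau,t}(x)=\one_\Omega(\tau(x))\,b_t(\tau(x),x).
\]
The indicator discards the centres outside $\Omega$. We call $\tau$
\emph{admissible} if
\begin{equation}\label{eq:admissible}
 (H_{\tau,t})_\#(w_{\tau,t}\,\mu)\le\mu\quad\text{for all }0<t<1.
\end{equation}

\begin{theorem}[Projections onto leaves]\label{thm:centres}
For every $1$-Lipschitz map $u:\R^n\to\R^m$ and every $z\in\R^n$, the map
$\tau_z(x)=P_{\S(x)}z$, $x\in D_u$, is Borel and admissible.
\end{theorem}

The proof uses two lemmas. The first is the only place where the hypothesis
$\MCP(\kappa,N)$ on $\mu$ is invoked.

\begin{lemma}[Admissible maps]\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item A Borel map $\tau:\R^n\to\R^n$ with finitely many values is admissible
if $H_{\tau,t}$ is injective for every $0<t<1$.
\item A $\mu$-almost everywhere limit of admissible maps is admissible.
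\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be Borel. For each value $y\in\Omega$ of $\tau$, put
$E_y=\tau^{-1}(y)\cap H_{y,t}^{-1}(B)$. The Borel sets $H_{y,t}(E_y)$ lie in
$B$, and they are disjoint by injectivity. Thus \eqref{eq:mcp} gives
\[
 \int_{H_{\tau,t}^{-1}(B)}w_{\tau,t}\dd\mu
 =\sum_y\int_{E_y}b_t(y,x)\dd\mu(x)
 \le\sum_y\mu(H_{y,t}(E_y))\le\mu(B).
\]

(ii) Test \eqref{eq:admissible} against a bounded continuous $\phi\ge0$. The
function $o\mapsto\phi(H_{o,t}(x))\one_\Omega(o)b_t(o,x)$ is nonnegative and
lower semicontinuous, so Fatou's lemma applies.
\end{proof}

\begin{lemma}[Injectivity]\label{lem:injective}
Let $y_1,\dots,y_M\in\R^n$ and $a_1,\dots,a_M\in\R$. Put $\tau(x)=y_i$, where
$i$ is the smallest index minimising $c(x,y_i)+a_i$. Then $\tau$ is Borel, and
$H_{\tau,t}$ is injective for every $0<t<1$.
\end{lemma}

\begin{proof}
The map $\tau$ is Borel because $c$ is continuous. Suppose that
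$H_{\tau,t}(x)=H_{\tau,t}(x')$, and let $i\le l$ be the indices chosen at $x$
and $x'$. Then
\begin{equation}\label{eq:opposite}
 t(x-x')=-(1-t)(y_i-y_l).
\end{equation}
If $i=l$, then $x=x'$. If $i<l$, then
\[
 c(x,y_i)+a_i\le c(x,y_l)+a_l,\qquad c(x',y_l)+a_l<c(x',y_i)+a_i,
\]
where the second inequality is strict because $l$ is the smallest minimising
index at $x'$. Adding these, expanding the squares and using that $u$ is
$1$-Lipschitz, we get
\begin{align*}
 0&<c(x,y_l)+c(x',y_i)-c(x,y_i)-c(x',y_l)\\
  &=2\ip{x-x'}{y_i-y_l}-2\ip{u(x)-u(x')}{u(y_i)-u(y_l)}\\
  &\le2\ip{x-x'}{y_i-y_l}+2\norm{x-x'}\,\norm{y_i-y_l}.
\end{align*}
The last line is zero by \eqref{eq:opposite}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centres}]
For $j\ge1$, order the finite grid $G_j=j^{-2}\mathbb Z^n\cap B(0,j)$ in any
way. Let $\tau_j(x)$ be the first minimiser of
$c(x,y)+\norm{y-z}^2/j$ over $y\in G_j$. By Lemmas~\ref{lem:injective}
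and~\ref{lem:admissible}(i), $\tau_j$ is admissible. By
Lemma~\ref{lem:admissible}(ii), it suffices to show that
$\tau_j(x)\to\tau_z(x)$ for every $x\in D_u$.

Put $o=\tau_z(x)$. For large $j$ there is $y_j\in G_j$ with
$\norm{y_j-o}\le\sqrt n\,j^{-2}$. The function $c(x,\cdot)$ is locally
Lipschitz and vanishes at $o$, so $j\,c(x,y_j)\to0$. Minimality gives
\[
 j\,c(x,\tau_j(x))+\norm{\tau_j(x)-z}^2
 \le j\,c(x,y_j)+\norm{y_j-z}^2\longrightarrow\norm{o-z}^2.
\]
Both terms on the left are nonnegative. Hence $(\tau_j(x))$ is bounded, and
each of its cluster points $y$ satisfies $c(x,y)=0$ and
$\norm{y-z}\le\norm{o-z}$. So $y$ is a point of $\S(x)$ nearest to $z$, that
is, $y=o$.
\end{proof}

\section{Measure contraction on leaves and the dimension parameter}
\label{sec:leaves}

It remains to disintegrate \eqref{eq:admissible}. We do this for a general
convex partition, so that the statement also serves for monotone fibres.

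\begin{proposition}[Localisation]\label{prop:local}
Let $q$ be a Borel map from $\R^n$ to a Polish space, and let
$\mu=\int\mu_p\dd\nu(p)$ be the associated disintegration. Let $D$ be a Borel
set of full $\mu$-measure, and let $C_p$, $p\in q(D)$, be closed convex sets
such that
\begin{equation}\label{eq:partition}
 C_p\cap D=q^{-1}(p)\cap D.
\end{equation}
Suppose that $\tau_z(x)=P_{C_{q(x)}}z$, $x\in D$, is Borel and admissible for
every $z\in\Q^n$. Then, for $\nu$-almost every $p$, the measure $\mu_p$ has
support $C_p\cap X$, is equivalent to $\Hh^{\dim C_p}|_{C_p\cap X}$, and
satisfies $\MCP(\kappa,N)$.
\end{proposition}

\begin{proof}
Fix $z\in\Q^n$ and a rational $t\in(0,1)$, and write $H=H_{\tau_z,t}$ and
$w=w_{\tau_z,t}$. For $x\in D$, convexity gives $H(x)\in C_{q(x)}$. Since
$H_\#(w\mu)\le\mu$, we also have $H(x)\in D$ for $w\mu$-almost every $x$. By
\eqref{eq:partition}, $q\circ H=q$ holds $w\mu$-almost everywhere. Therefore,
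for every Borel $E\subset\R^n$ and every Borel set $B$ of labels,
\[
 \int_BH_\#(w\mu_p)(E)\dd\nu(p)=H_\#(w\mu)\bigl(E\cap q^{-1}(B)\bigr)
 \le\mu\bigl(E\cap q^{-1}(B)\bigr)=\int_B\mu_p(E)\dd\nu(p).
\]
Thus $H_\#(w\mu_p)(E)\le\mu_p(E)$ for almost every $p$. Let $E$ range over a
countable algebra generating the Borel sets. The monotone class theorem gives
\begin{equation}\label{eq:leafwise}
 H_\#(w\mu_p)\le\mu_p
\end{equation}
for almost every $p$.

Fix $p$ such that \eqref{eq:leafwise} holds for all rational $z$ and $t$, and
such that $\mu_p$ is concentrated on
$q^{-1}(p)\cap D\cap\Omega\subset C_p\cap\Omega$. Almost every $p$ has these
properties. The map $\tau_z$ equals the constant $P_{C_p}z$ at $\mu_p$-almost
every point. So \eqref{eq:leafwise} says that $\mu_p$ satisfies \eqref{eq:mcp}
for rational $t\in(0,1)$ and all centres in $P_{C_p}(\Q^n)\cap\Omega$.

These centres are dense in $C_p\cap\Omega$, because $P_{C_p}$ is continuous
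and maps onto $C_p$. The set $C_p\cap\Omega$ is nonempty and open in $C_p$.
By convexity it is dense in $Y=C_p\cap X$, and $\dim Y=\dim C_p$. By the
closedness noted after \eqref{eq:test}, $\mu_p$ satisfies \eqref{eq:mcp} for
all $o\in Y$ and $0<t\le1$. Lemma~\ref{lem:class} gives the remaining
assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $q(x)=\S(x)$, $C_\S=\S$ and $D=D_u$ in Proposition~\ref{prop:local}.
Condition \eqref{eq:partition} holds by Lemma~\ref{lem:leaf}, and the maps
$\tau_z$ are admissible by Theorem~\ref{thm:centres}. This proves the
inheritance statement. The last assertion is the next proposition.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $1<N<\infty$ and $N\ge n$. Let $X$ be the closed unit ball centred at
$e_1$, let $h(x)=x_1^{N-n}$, and let $u(x)=\norm x$. Then $\mu=h\lambda|_X$
satisfies $\MCP(0,N)$, but almost every $\mu_\S$ fails $\MCP(0,N')$ for all
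$1<N'<N$.
\end{proposition}

\begin{proof}
For $o,x\in X$ we have $o_1\ge0$, so $h(H_{o,t}(x))\ge t^{N-n}h(x)$. The
Jacobian of $H_{o,t}$ is $t^n$, and $\MCP(0,N)$ follows. The leaves of $u$ are
the closed rays from the origin. In polar coordinates,
$d\mu=\theta_1^{N-n}r^{N-1}\dd r\dd\theta$ on $\{0<r<2\theta_1\}$. The
conditional measure on the ray of direction $\theta$ is therefore proportional
to $r^{N-1}\dd r$ on $[0,2\theta_1]$. The image of this segment under
$H_{0,t}$ has conditional mass $t^N$, which is less than $t^{N'}$ for $0<t<1$.
\end{proof}

The contraction estimate for the geometric density,
\cite[Theorem~3.1]{C26}, was not needed above. It can be read off as follows.

\begin{corollary}[Geometric density]\label{cor:density}
Let $f$ be a positive continuous probability density on $\R^n$, and
disintegrate $\sigma=f\lambda$ along the leaves of $u$. On almost every leaf
$\S$ of dimension $k\ge1$ we have $\sigma_\S=fg\,\Hh^k|_\S$, where
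$g:\ri\S\to(0,\infty)$ has a locally Lipschitz logarithm and
\begin{equation}\label{eq:density}
 g(H_{o,t}(x))\ge t^{n-k}g(x)\quad\text{for }o\in\S,\ x\in\ri\S,\ 0<t\le1.
\end{equation}
\end{corollary}

\begin{proof}
The measure $\sigma$ satisfies \eqref{eq:mcp}, with equality, for the positive
continuous coefficient $b_t(o,x)=t^nf(H_{o,t}(x))/f(x)$. The proof of
Theorem~\ref{thm:A} applies to this coefficient, with $X=\R^n$ and $R=\infty$.
Hence, on almost every leaf, the locally finite measure
$\gamma=f^{-1}\sigma_\S$ is equivalent to $\Hh^k|_\S$ and satisfies
$\gamma(H_{o,t}(E))\ge t^n\gamma(E)$ for $o\in\S$. Put
\[
 g(x)=\limsup_{r\downarrow0}\frac{\gamma(B(x,r))}{\omega_kr^k},
 \qquad x\in\ri\S,
\]
where $\omega_k$ is the volume of the unit ball in $\R^k$. By Lebesgue's
differentiation theorem, $g$ is a density of $\gamma$, so it is positive and
finite almost everywhere. Taking $E=B(x,r)$ gives \eqref{eq:density}.

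Let $x\ne y$ lie in $\ri\S$, and suppose that $\S$ contains the closed
relative ball of radius $\rho>0$ about $y$. Apply \eqref{eq:density} with
$o=y+\rho(y-x)/\norm{y-x}$ and $t=\rho/(\rho+\norm{y-x})$. This gives
$g(x)\le(1+\norm{x-y}/\rho)^{n-k}g(y)$. Thus $g$ is positive and finite
everywhere, and $\log g$ is locally Lipschitz.
\end{proof}

\section{Monotone fibres}\label{sec:monotone}

We use the following classical facts about a maximal monotone relation $A$.
Its graph is closed and its fibres $F_p$ are closed and convex \cite{BaC}. The
set where $A$ has more than one value is Lebesgue-null
\cite[Theorem~2.2]{AA}. For $\epsilon>0$, the resolvent
$J_\epsilon=(\Id+\epsilon A)^{-1}$ is single-valued and defined on all of
$\R^n$, by Minty's theorem \cite[Theorem~21.1]{BaC}. Finally, the
subdifferential of a proper lower semicontinuous convex function is maximal
monotone \cite{Ro}, and it is nonempty in the interior of the set where the
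function is finite.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $D$ be a Borel set of full $\mu$-measure on which $A$ has exactly one
value. All selections agree on $D$, so they give the same disintegration. Let
$T$ be a Borel selection, extended by zero outside $\dom A$. Condition
\eqref{eq:partition} holds with $q=T$ and $C_p=F_p$.

Fix $z\in\R^n$ and put $\tau(x)=P_{F_{T(x)}}z$ for $x\in D$. This map is
Borel, since $p\mapsto\dist(z,F_p)$ is lower semicontinuous for every $z$ and
$P_Cz=z-\frac12\nabla_z\dist(z,C)^2$. By Proposition~\ref{prop:local}, it
suffices to show that $\tau$ is admissible.

\textbf{Step 1: the centres for the resolvent.}
Put $A_\epsilon=(\Id-J_\epsilon)/\epsilon$, so that $A_\epsilon x=p$ if and
only if $x\in\epsilon p+F_p$. For $p=A_\epsilon x$ and $p'=A_\epsilon y$,
\[
 \norm{x-y}^2-\norm{J_\epsilon x-J_\epsilon y}^2
 =2\epsilon\ip{J_\epsilon x-J_\epsilon y}{p-p'}+\epsilon^2\norm{p-p'}^2,
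\]
and the scalar product is nonnegative by monotonicity. Hence $J_\epsilon$ is
$1$-Lipschitz, and for $u=J_\epsilon$ we have $Z(x)=\epsilon p+F_p$; this
observation is \cite[Lemma~5.2]{C26}. By Theorem~\ref{thm:centres}, the map
\[
 \tau^\epsilon(x)=P_{\epsilon p+F_p}z=\epsilon p+P_{F_p}(z-\epsilon p),
 \qquad p=A_\epsilon x,
\]
is admissible. Note that
$\norm{\tau^\epsilon(x)-P_{F_p}z}\le2\epsilon\norm p$.

\textbf{Step 2: convergence in measure.}
Given $\delta>0$, Lusin's theorem provides a compact set $K\subset D$ with
$\mu(\R^n\setminus K)<\delta$ on which $T$ and $\tau$ are continuous. Let
$M=\sup_K\norm T$ and $K_\epsilon=(\Id+\epsilon T)(K)$. The $1$-Lipschitz map
$J_\epsilon$ sends the compact set $K_\epsilon$ onto $K$, so
$\lambda(K_\epsilon)\ge\lambda(K)$. Also, $K_\epsilon$ lies within distance
$\epsilon M$ of the compact set $K$. Therefore
\[
 \lambda(K\setminus K_\epsilon)\le\lambda(K_\epsilon\setminus K)
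 \longrightarrow0\quad\text{as }\epsilon\downarrow0,
\]
and so $\mu(K\setminus K_\epsilon)\to0$.

Each $x\in K\cap K_\epsilon$ has the form $x'+\epsilon T(x')$ with $x'\in K$.
Then $A_\epsilon x=T(x')$ and $\norm{x-x'}\le\epsilon M$. By Step~1,
\[
 \norm{\tau^\epsilon(x)-\tau(x)}\le2\epsilon M+\norm{\tau(x')-\tau(x)}.
\]
The right-hand side tends to zero uniformly, because $\tau$ is uniformly
continuous on $K$. As $\delta$ was arbitrary, $\tau^\epsilon\to\tau$ in
$\mu$-measure. Some sequence converges almost everywhere, and
Lemma~\ref{lem:admissible}(ii) shows that $\tau$ is admissible.

For the last assertion of the theorem, the domain of the subdifferential
contains $\Omega$ and hence has full $\mu$-measure.
\end{proof}

\end{document}
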